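\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Problem}{Problem}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
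\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Blow-ups of Grassmannians, Cremona reflections and Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G(r,n)_k$ be the blow-up of the Grassmannian of $r$-planes in $\P^n$ at $k$ very general points. For $r\geq 1$ and $n+1\geq\max\{(r+1)^3,14\}$ we prove that $\G(r,n)_k$ is a Mori dream space if and only if it is log Fano, if and only if $k\leq \frac{n+1}{r+1}+1$. This extends the theorem of Mukai and Castravet--Tevelev on projective spaces to every $r$ and all but finitely many $n$. Below the threshold the Cox ring is a ring of quiver semi-invariants. Above it we construct analogues of the standard Cremona reflection, which generate an infinite group of symmetries of the effective cone. When $r+1$ and $n+1$ are coprime we also decide, for every $n$ and all but at most one $k$, whether $\G(r,n)_k$ is log Fano.
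\end{abstract}

\keywords{Grassmannians, blow-ups, Mori dream spaces, log Fano varieties, Cox rings, Cremona transformations, quiver representations}

\maketitle

\section{Overview}

Mori dream spaces were introduced by Hu and Keel \cite{HK00}. They are the normal $\Q$-factorial projective varieties whose Picard group and Cox ring are finitely generated. Recall that $X$ is \emph{log Fano} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. By \cite[Corollary 1.3.2]{BCHM10} and \cite[Proposition 1.11]{HK00}, for a smooth projective $X$ we have
\begin{equation}\label{implications}
X \text{ log Fano}\ \Longrightarrow\ X \text{ Mori dream space}\ \Longrightarrow\ \Eff(X) \text{ finitely generated}.
\end{equation}

For blow-ups of projective spaces, Mukai \cite{Mu04}, Castravet and Tevelev \cite{CT06}, and Araujo and Massarenti \cite{AM16} obtained a complete classification. It can be written as one inequality.

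\begin{Theorem}\label{mct}
For the blow-up of $\P^n$, $n\geq2$, at $k$ very general points, each of the properties in \eqref{implications} is equivalent to $k(n-1)<(n+1)^2$. For $n\geq5$ this means $k\leq n+3$.
\end{Theorem}

Let $\G(r,n)_k$ be the blow-up of the Grassmannian $\G(r,n)$ at $k$ very general points. The second part of Rischter's thesis is organized around the following question \cite[Problem 1]{Ri17}, which is also raised in \cite{Ko16} and \cite{MR17}.

\begin{Problem}
Find the largest number $f(r,n)$ such that $\G(r,n)_k$ is a Mori dream space for all $k\leq f(r,n)$.
\end{Problem}

Using spherical varieties, varieties of complexity one and weak Fano varieties, Rischter \cite{Ri17} and Massarenti and Rischter \cite{MR17} showed that $\G(r,n)_k$ is a Mori dream space for $k=1$ and in several cases with $k\leq4$. The case $k=1$ is studied further in \cite{LMR18}. In the other direction, Kopper \cite{Ko16} proved that the cone of curves of $\G(1,4)_6$ is not finitely generated if the SHGH conjecture holds for ten points. As far as we know, $f(r,n)$ had not been determined for any Grassmannian other than a projective space.

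Our main result determines it for every $r$ and all but finitely many $n$.

\begin{Theorem}\label{main}
Let $r\geq1$ and $n+1\geq\max\{(r+1)^3,14\}$. The following are equivalent:
\begin{itemize}
\item[(a)] $\G(r,n)_k$ is log Fano;
\item[(b)] $\G(r,n)_k$ is a Mori dream space;
\item[(c)] $\Eff(\G(r,n)_k)$ is finitely generated;
\item[(d)] $k\leq\dfrac{n+1}{r+1}+1$.
\end{itemize}
\end{Theorem}

It follows from two more precise statements. Throughout we work over $\C$ and set
$$m=r+1,\qquad N=n+1,\qquad l=N-m,\qquad D=ml=\dim\G(r,n),\qquad g=\gcd(m,N).$$
We assume $D\geq2$ and, as we may by duality, $m\leq l$. In Section \ref{secfano} we prove the following, for which general points suffice.

\begin{Theorem}\label{fano}
If $kD<N^2$, then $\G(r,n)_k$ is log Fano, and its Cox ring is the ring of semi-invariants of a quiver with $k+2$ vertices and no oriented cycles.
\end{Theorem}

This covers every Grassmannian when $k\leq3$, and every Grassmannian with $n\neq 2r+1$ when $k=4$.

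For positive integers $a,b$, let $s(a,b)$ be the number of squares obtained by repeatedly cutting the largest possible square off an $a\times b$ rectangle. Thus $s(a,a)=1$, $s(a,b)=s(b,a)$ and $s(a,a+b)=s(a,b)+1$. By induction, $s(a,b)\leq\max\{a,b\}/\gcd(a,b)$. In Section \ref{secmain} we prove the following.

\begin{Theorem}\label{notmds}
Let $t\in\{1,\dots,m\}$ be congruent to $-N$ modulo $m$, and assume that
\begin{equation}\tag{$*$}\label{star}
\lfloor N/m\rfloor\geq s(m,t)+g^2-1 .
\end{equation}
If $k(D-1)\geq N^2$, then $\Eff(\G(r,n)_k)$ is not finitely generated.
\end{Theorem}

Condition \eqref{star} holds if $N\geq m^3$, or if $g=1$ and $N\geq m^2$. For $r=0$ we recover exactly Mukai's part of Theorem \ref{mct}. Without condition \eqref{star} we still have the following.

\begin{Theorem}\label{alln}
\leavevmode
\begin{itemize}
\item[(a)] If $k\geq N/m+m^2+6$, then $\Eff(\G(r,n)_k)$ is not finitely generated.
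\item[(b)] If $g=1$ and $k(D-1)\geq N^2$, then the anticanonical divisor of $\G(r,n)_k$ is not big. In particular $\G(r,n)_k$ is not log Fano.
\end{itemize}
\end{Theorem}

If $m\geq2$ and $N\geq5$, then $D(D-1)>N^2$, so the interval $[N^2/D,\,N^2/(D-1))$ has length less than one. Hence for $g=1$, Theorems \ref{fano} and \ref{alln} decide whether $\G(r,n)_k$ is log Fano for all $k$ but at most one. The cases that remain open are listed in Section \ref{secopen}.

Now we explain the strategy. In Section \ref{secprel} we regard the $k$ points as a representation of a star-shaped quiver, and we compute sections on $\G(r,n)_k$ from a Grassmann bundle over a space of representations. Theorem \ref{fano} then follows by applying reflection functors.

For Theorem \ref{notmds} we follow the plan, proposed in the last chapter of \cite{Ri17}, of adapting Mukai's Weyl group argument. What was missing is a substitute for the standard Cremona transformation. In Section \ref{secchange} we show how to pass from a quiver to a smaller one without changing the bundle in codimension one. In Section \ref{seccremona} we arrive at the same smaller quiver from a second star. The obvious symmetries of the second star give new reflections of $\Pic(\G(r,n)_k)$.

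Several ingredients come from earlier work. The description in Section \ref{secprel} is in the spirit of the Nagata presentation used in \cite{Mu04} and of the toric bundles of \cite{GHPS12,GM22}. Our reflection functors are those of \cite{BGP73}, and act on configurations by Gale duality. Perpendicular categories are due to Geigle and Lenzing \cite{GL91} and Schofield \cite{Sc91}. The idea of looking for exceptional objects with two prescribed coprime invariants appears, for del Pezzo surfaces, in \cite{PR24}. Theorem \ref{alln}(b) rests on an extension of a result of Ein and Lazarsfeld \cite{EL92}.

\section{Preliminary definitions}\label{secprel}

In this section we recall some facts on quivers, define the Grassmann bundles that we need, and relate them to $\G(r,n)_k$.

\subsection{Representations of quivers}
All quivers are finite and have no oriented cycles. We write $K(Q)$ for the lattice with basis $\varepsilon_v$ indexed by the vertices of $Q$, and $[Z]\in K(Q)$ for the dimension vector of a representation $Z$. Representations of dimension $\beta$ form a vector space $\Rep(Q,\beta)$, on which $GL(\beta)=\prod_v GL_{\beta_v}$ acts. The spaces $\Hom(Y,Z)$ and $\Ext(Y,Z)=\Ext^1(Y,Z)$ are the kernel and cokernel of
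\begin{equation}\label{complex}
\bigoplus_v\Hom(Y_v,Z_v)\longrightarrow\bigoplus_{a\colon v\to w}\Hom(Y_v,Z_w),\qquad(\varphi_v)\longmapsto(\varphi_wY_a-Z_a\varphi_v),
\end{equation}
and the higher Ext groups vanish. The Euler form $\langle Y,Z\rangle=\dim\Hom(Y,Z)-\dim\Ext(Y,Z)$ is a unimodular bilinear form on $K(Q)$. We write $Y\perp Z$ if $\Hom(Y,Z)=\Ext(Y,Z)=0$.

A representation $Z$ is \emph{rigid} if $\Ext(Z,Z)=0$, or equivalently if its orbit is open. It is \emph{exceptional} if moreover $\End(Z)=\C$. An \emph{exceptional sequence} is a sequence of exceptional representations with $X_j\perp X_i$ for $j>i$. It is \emph{complete} if its length is the number of vertices. We use the following results.

\begin{itemize}
\item[(F1)] \cite{HR82,CB93} The distinct indecomposable summands of a rigid representation can be ordered to form an exceptional sequence. Every exceptional sequence can be completed by adding terms on the right.

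\item[(F2)] \cite{CB93,Ri94} Let $(X,Y)$ be an exceptional pair. Then $\Hom(X,Y)=0$ or $\Ext(X,Y)=0$. If $X,Y$ are consecutive terms of an exceptional sequence, they can be replaced by a pair $(Y,X^+)$ or $(Y^-,X)$, where
$$[X^+]=\pm([X]-\langle X,Y\rangle[Y]),\qquad[Y^-]=\pm([Y]-\langle X,Y\rangle[X]).$$
Any two complete exceptional sequences are related by such \emph{mutations}. A complete exceptional sequence with no nonzero morphisms between distinct terms consists of the simple representations.

\item[(F3)] \cite{GL91,Sc91} If $(B_1,\dots,B_p)$ is an exceptional sequence, the \emph{perpendicular category} $\{Z: Z\perp B_a\text{ for all }a\}$ is closed under kernels, cokernels and extensions. It is equivalent to the category of representations of a quiver $\bar Q$ with $p$ fewer vertices, and $K(Q)=K(\bar Q)\oplus\bigoplus_a\Z[B_a]$.

\item[(F4)] \cite[Chapter IV]{ASS06} If $B$ is indecomposable and not injective, there is a non-split exact sequence
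$$0\to B\to B^\sharp\to\tau^{-1}B\to0,$$
the Auslander--Reiten sequence. For all $Z$ we have $\Hom(\tau^{-1}B,Z)\cong\Ext(Z,B)^*$ and $\Ext(\tau^{-1}B,Z)\cong\Hom(Z,B)^*$. Between such representations, $\tau^{-1}$ preserves $\Hom$ and $\Ext$.
\end{itemize}

The equivalence in (F3) is $\Hom(P,-)$ for a projective generator $P$ of the perpendicular category, so it also applies to families. It identifies the stack of representations of $\bar Q$ with an open substack of that of $Q$.

\subsection{Grassmann bundles over spaces of representations}

\begin{Definition}
Let $\beta$ be a dimension vector, let $Y_1,\dots,Y_h$ be representations of $Q$, and let $c_1,\dots,c_h$ be positive integers. We denote by
$$\X=\X_Q\big(\beta;(Y_1,c_1),\dots,(Y_h,c_h)\big)$$
the stack of tuples $(Z,W_1,\dots,W_h)$ such that $[Z]=\beta$, $\Ext(Y_i,Z)=0$, and $W_i\subset\Hom(Y_i,Z)$ is a subspace of dimension $c_i$. To a linear form $\theta$ on the lattice $K(Q)\oplus\Z^h$, with coefficients $\theta_v$ and $\theta_i$, we associate the line bundle
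$$\lambda(\theta)=\bigotimes_v(\det Z_v)^{\theta_v}\otimes\bigotimes_i(\det W_i)^{\theta_i}.$$
\end{Definition}

The stack $\X$ is a product of Grassmann bundles over an open substack of $[\Rep(Q,\beta)/GL(\beta)]$. If it is not empty, it is smooth and irreducible, and every line bundle on it is isomorphic to some $\lambda(\theta)$.

We say that two such stacks are \emph{isomorphic in codimension one} if they become isomorphic after removing closed substacks of codimension at least two. Corresponding line bundles then have the same sections.

\begin{Remark}\label{verygeneral}
If the $Y_i$ vary in an irreducible family, the function $\theta\mapsto h^0(\X,\lambda(\theta))$ is the same for all very general members. Indeed, the family is defined over a countable algebraically closed field $F$. The members lying on no proper subvariety defined over $F$ are all conjugate under $\operatorname{Aut}(\C/F)$.
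\end{Remark}

\subsection{The blow-up and the star quiver}
Let $\Sigma_k$ be the star with center $0$, leaves $1,\dots,k$, and one arrow from each leaf to the center. We write its dimension vectors as $(z_0;z_1,\dots,z_k)$, and put $\one=(1;1,\dots,1)$.

The blown-up points are $m$-dimensional subspaces $P_1,\dots,P_k$ of $V=\C^N$. They form a representation $Y$ of $\Sigma_k$ of dimension $(N;m,\dots,m)$. Let $H$ be the pullback of the Pl\"ucker class and let $E_1,\dots,E_k$ be the exceptional divisors. To $L=dH-\sum a_iE_i$ we associate the linear form on $K(\Sigma_k)\oplus\Z$ given by
\begin{equation}\label{thetaL}
\theta_L(z,c)=\Big(ld-\sum_ia_i\Big)z_0+\sum_ia_iz_i-dc .
\end{equation}
This identifies $\Pic(\G(r,n)_k)$ with the group of linear forms vanishing at $(\one,l)$.

\begin{Proposition}\label{cox}
Let $\X=\X_{\Sigma_k}(\one;(Y,l))$. Then $H^0(\X,\lambda(\theta_L))=H^0(\G(r,n)_k,L)$ for every $L$, and $\bigoplus_\theta H^0(\X,\lambda(\theta))=\Cox(\G(r,n)_k)$.
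\end{Proposition}

\begin{proof}
Scalar automorphisms act on $\lambda(\theta)$ with weight $\theta(\one,l)$, so only the bundles $\lambda(\theta_L)$ can have sections.

A representation $Z$ of dimension $\one$ is a point $(e_1,\dots,e_k)\in\C^k$, and
$$\Hom(Y,Z)=\Big\{(\varphi,\varphi_1,\dots,\varphi_k)\in V^*\oplus\bigoplus_iP_i^*:\ \varphi|_{P_i}=e_i\varphi_i\Big\}.$$
By \eqref{complex}, $\Ext(Y,Z)=0$ if at most one $e_i$ vanishes. On the open orbit, where no $e_i$ vanishes, $\Hom(Y,Z)=V^*$. The Grassmannian of $l$-dimensional subspaces of $V^*$ is $\G(r,n)$. Hence the sections of $\lambda(\theta_L)$ over this orbit are the expressions
$$F(\varphi^1,\dots,\varphi^l)\prod_ie_i^{-a_i},$$
where $F\in H^0(\G(r,n),\cO(d))$ is viewed as a polynomial in a basis $\varphi^1,\dots,\varphi^l$ of the subspace.

It remains to see which of these are regular along $e_i=0$. Choose a splitting $V^*=P_i^\perp\oplus P_i^*$. Near a general point of $\{e_i=0\}$ we have $\varphi=\varphi'+e_i\varphi_i$, and $(\varphi',\varphi_i)\in P_i^\perp\oplus P_i^*$ are coordinates on the bundle $\Hom(Y,Z)$. So $F$ is divisible by $e_i^{a_i}$ if and only if all its monomials have degree at least $a_i$ in the $P_i^*$-variables. This says that $F$ has multiplicity at least $a_i$ at the $i$-th point $[P_i^\perp]$. These identifications are compatible with products.
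\end{proof}

\section{Log Fano blow-ups of Grassmannians}\label{secfano}

In this section we prove Theorem \ref{fano}. We use reflection functors to make the representation $Y$ projective.

Let $Q$ be $\Sigma_k$ or its opposite. Given a representation $Z$ and a sink $v$, consider the sum $\bigoplus_{w\to v}Z_w\to Z_v$ of the maps ending at $v$. If these sums are injective for all sinks, then $Z$ is projective. If they are all surjective, let $\sigma Z$ be the representation of the opposite quiver obtained by replacing each such $Z_v$ by the kernel.

By \cite{BGP73}, $\sigma$ is an equivalence onto the full subcategory of representations for which the sum of the maps leaving each source is injective. It acts on dimension vectors by an isometry, also written $\sigma$. Hence it preserves $\Hom$ and the dimension of $\Ext$.

\begin{Lemma}\label{reflect}
Assume that $\sigma Y$ is defined and that $\beta$ and $\sigma\beta$ have positive entries. Then $\X_Q(\beta;(Y,l))$ and $\X_{Q^{op}}(\sigma\beta;(\sigma Y,l))$ are isomorphic in codimension one, compatibly with the bundles $\lambda(\theta)$.
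\end{Lemma}

\begin{proof}
In $\Rep(Q,\beta)$, surjectivity at a sink $v$ fails in codimension $(\sigma\beta)_v+1\geq2$. In $\Rep(Q^{op},\sigma\beta)$, injectivity at $v$ fails in codimension $\beta_v+1\geq2$. Over the complements, $\sigma$ gives an isomorphism. The line bundles correspond because $\det(\sigma Z)_v=(\det Z_v)^{-1}\otimes\bigotimes_{w\to v}\det Z_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Start from the stack of Proposition \ref{cox}, with $Y$ general. The sums of maps into the sinks of $Y$ have maximal rank. So either $Y$ is projective, or $\sigma[Y]$ has positive entries and $\sigma Y$ is a general representation of that dimension. In the second case we replace $Y$ by $\sigma Y$ and repeat.

First we show that this process stops. Put
$$x_0=N,\qquad x_1=\sqrt k\,m,\qquad x_{i+1}=\sqrt k\,x_i-x_{i-1}.$$
The even terms are the successive dimensions at the center. The odd terms are $\sqrt k$ times the successive dimensions at the leaves. The number $x_i^2-x_{i-1}x_{i+1}$ does not depend on $i$ and equals $N^2-kD>0$. Also $x_0>x_1$, since $N^2>kml\geq km^2$. So the sequence decreases strictly as long as it is positive. It lies in the discrete set $\Z\cup\sqrt k\,\Z$, so it cannot stay positive.

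Next we check that the reflections of $\one$ that occur have positive entries. They obey the same recursion with initial terms $1,\sqrt k$, and for $k\geq4$ this sequence increases. For $k=3$ we have $x_3=\sqrt3(2m-N)\leq0$, so there is at most one reflection, and $\sigma\one=(2;1,1,1)$. For $k\leq2$ we have $x_2\leq0$, so there is none.

By Lemma \ref{reflect} we may therefore compute the Cox ring on a stack $\X_Q(\beta;(Y,l))$ with $Y$ projective and $\langle Y,\beta\rangle=N$. Then $\Ext(Y,Z)=0$ for all $Z$, and $\Hom(Y,Z)=\bigoplus_vZ_v^{\oplus n_v}$ for some integers $n_v\geq0$. Let $\widetilde Q$ be obtained from $Q$ by adding a vertex with $n_v$ arrows to each $v$, and put $\widetilde\beta=(\beta,l)$. Our stack is the open part of $[\Rep(\widetilde Q,\widetilde\beta)/GL(\widetilde\beta)]$ where $\C^l\to\bigoplus_vZ_v^{\oplus n_v}$ is injective. The complement has codimension $m+1\geq2$. Hence
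$$\Cox(\G(r,n)_k)=\C[\Rep(\widetilde Q,\widetilde\beta)]^{SL(\widetilde\beta)},\qquad SL(\widetilde\beta)=\prod_vSL_{\widetilde\beta_v}.$$

This ring is finitely generated and factorial, and it has rational singularities by \cite{Bo87}. A factorial Cohen--Macaulay algebra of finite type is Gorenstein, so the singularities are canonical. By \cite[Theorem 1.1]{GOST15}, a normal $\Q$-factorial projective variety whose Cox ring is finitely generated and has log terminal singularities is log Fano.
\end{proof}

In particular, when $kD<N^2$, the model $\operatorname{Proj}\bigoplus_jH^0(jL)$ of every effective divisor $L$ is a moduli space of representations of $\widetilde Q$ in the sense of King \cite{Ki94}.

\section{Changing the quiver}\label{secchange}

In this section $Q$ is any quiver, and $B_1,\dots,B_p$ are exceptional, non-injective representations with $B_a\perp B_b$ for $a\neq b$. Let $\cC$ be their perpendicular category and $\bar Q$ its quiver. We show that representations of $Q$ can be replaced, in codimension one, by points of a Grassmann bundle over representations of $\bar Q$.

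\begin{Lemma}\label{sharp}
The middle term $B_a^\sharp$ of the sequence in {\rm(F4)} lies in $\cC$. For every $Z\in\cC$ we have $\tau^{-1}B_a\perp Z$, $\Hom(B_a^\sharp,Z)=\Hom(B_a,Z)$ and $\Ext(B_a^\sharp,Z)=\Ext(B_a,Z)$.
\end{Lemma}

\begin{proof}
By (F4), $\Hom(\tau^{-1}B_a,B_b)=0$ and $\Ext(\tau^{-1}B_a,B_b)\cong\Hom(B_b,B_a)^*$. The connecting map $\Hom(B_a,B_a)\to\Ext(\tau^{-1}B_a,B_a)$ is nonzero because the sequence does not split, so it is an isomorphism. Hence $B_a^\sharp\perp B_b$ for all $b$. The other claims follow directly from (F4).
\end{proof}

Let $\Lambda$ be the path algebra of $\bar Q$, and let $G$ be the group of automorphisms of $\Lambda$ that fix the idempotents of the vertices. It acts on representations of $\bar Q$ without changing the underlying vector spaces. So applying one element of $G$ to all the $Y_i$ changes neither $\X_{\bar Q}(\beta;(Y_i,c_i))$ nor its bundles $\lambda(\theta)$, up to isomorphism. The next lemma says that, up to $G$, the representations $B_a^\sharp$ are general.

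\begin{Lemma}\label{dense}
The orbit of $(B_1^\sharp,\dots,B_p^\sharp)$ under $G\times\prod_aGL([B_a^\sharp])$ is dense in $\prod_a\Rep(\bar Q,[B_a^\sharp])$.
\end{Lemma}

\begin{proof}
Let $P$ be the sum of the indecomposable projective objects of $\cC$, so that $\End(P)=\Lambda$. Put $T=P\oplus\bigoplus_a\tau^{-1}B_a$. We have $\tau^{-1}B_a\perp P$. Since $P\perp B_a$, we also have $\Ext(P,\tau^{-1}B_a)=0$ and
$$\Hom(P,\tau^{-1}B_a)=\Hom(P,B_a^\sharp)=:M_a,$$
which is $B_a^\sharp$ viewed as a $\Lambda$-module. Thus $T$ is rigid and has as many distinct summands as $Q$ has vertices, so it is a tilting module. Its endomorphism algebra is triangular, with diagonal blocks $\Lambda$ and $\C^p$ and off-diagonal block $\bigoplus_aM_a$.

Hochschild cohomology is invariant under tilting, and it vanishes in degree two for path algebras \cite{Ha89}. So every first order deformation of the algebra $\End(T)$ is trivial.

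Now take any first order deformations of the $\Lambda$-modules $M_a$. They define a deformation of the triangular algebra, which is therefore trivial. Two liftings of a complete set of orthogonal idempotents are conjugate by an element congruent to $1$, so we may choose a trivialization that fixes the idempotents. It restricts to an infinitesimal automorphism of $\Lambda$, that is, an element of the Lie algebra of $G$, which induces the given deformations of all the $M_a$ up to isomorphism. Hence the orbit map has surjective differential.
\end{proof}

\begin{Proposition}\label{exchange}
Let $\beta$ be a dimension vector with positive entries such that $j_a=-\langle\beta,B_a\rangle>0$ for all $a$. Assume that
\begin{equation}\label{good}
\Hom(Z,B_a)=0\quad\text{and}\quad\Ext(B_a,Z)=0\quad\text{for all }a
\end{equation}
for $Z$ outside a closed subset of codimension at least two in $\Rep(Q,\beta)$. Put $\bar\beta=\beta+\sum_aj_a[B_a]$. Then for any $Y_1,\dots,Y_h\in\cC$ the stacks
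$$\X_Q\big(\beta;(Y_i,c_i)_i\big)\qquad\text{and}\qquad\X_{\bar Q}\big(\bar\beta;(B_a^\sharp,j_a)_a,(Y_i,c_i)_i\big)$$
are isomorphic in codimension one. The bundles $\lambda(\theta)$ correspond under the isomorphism
$$K(\bar Q)\oplus\Z^p\longrightarrow K(Q),\qquad(\bar z,u)\longmapsto\bar z-\sum_au_a[B_a],$$
extended by the identity on $\Z^h$.
\end{Proposition}

\begin{proof}
First let $h=0$, and call the second stack $\bar\X$. If $Z$ satisfies \eqref{good}, then $W_a=\Ext(Z,B_a)^*$ has dimension $j_a$. Form the universal extension
\begin{equation}\label{universal}
0\to\bigoplus_aB_a\otimes W_a\to\bar Z\to Z\to0.
\end{equation}
The long exact sequences show that $\bar Z\in\cC$, $\Ext(B_a,\bar Z)=0$ and $W_a\subset\Hom(B_a,\bar Z)$. By Lemma \ref{sharp} we obtain a point of $\bar\X$.

Conversely, let $\mathcal U\subset\bar\X$ be the open substack where the evaluation map $\bigoplus_aB_a\otimes W_a\to\bar Z$ is injective. At a point of $\mathcal U$, the cokernel $Z$ satisfies \eqref{good}, and the connecting maps $W_a^*\to\Ext(Z,B_a)$ are isomorphisms. So $\bar Z$ is the universal extension of $Z$.

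Both constructions work in families. They identify $\mathcal U$ with the locus \eqref{good} in $[\Rep(Q,\beta)/GL(\beta)]$. For a vertex $v$ of $Q$, the functor $\bar Z\mapsto\bar Z_v$ is exact on $\cC$, so it is a direct sum of vertex functors of $\bar Q$. Taking determinants in \eqref{universal} now gives the correspondence of line bundles.

It remains to show that $\bar\X\setminus\mathcal U$ contains no divisor. Such a divisor would be the zero locus of a section $\psi$ of some $\lambda(\theta)$. On $\mathcal U$, the section $\psi$ is a nowhere vanishing semi-invariant, defined outside codimension two on the vector space $\Rep(Q,\beta)$. Hence it is a nonzero constant and its character is trivial. Since $\beta$ has positive entries, this forces $\theta=0$. Then $\psi$ is a regular function on the irreducible stack $\bar\X$, equal to a nonzero constant on $\mathcal U$. It has no zeros, a contradiction.

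For $h>0$, note that $Y_i\perp B_a$. So \eqref{universal} gives $\Hom(Y_i,\bar Z)=\Hom(Y_i,Z)$ and $\Ext(Y_i,\bar Z)=\Ext(Y_i,Z)$. The two stacks are therefore products of Grassmann bundles that agree over $\mathcal U$.
\end{proof}

\section{Cremona reflections}\label{seccremona}

On $\Pic(\G(r,n)_k)$ consider the symmetric bilinear form for which $H,E_1,\dots,E_k$ are orthogonal and
$$(H,H)=D-1,\qquad(E_i,E_i)=-1.$$
For $r=0$ this is the form of Dolgachev \cite{Do83} and Mukai \cite{Mu04}. Set
$$m'=m/g,\qquad N'=N/g,\qquad l'=l/g,\qquad p=g^2,\qquad q=k-p.$$
In this section we prove the following.

\begin{Theorem}\label{cremona}
Assume that $q\geq2$ and that $\Sigma_{q+1}$ has an exceptional representation $B$ of dimension $(m';b_1,\dots,b_q,1)$, with $b_1+\dots+b_q+1=km'-N'$. Put
$$A=gH-\sum_{i\leq q}p(m'-b_i)E_i-\sum_{i>q}(pm'-1)E_i,\qquad\alpha=(b_1-b_2)A-E_1+E_2.$$
Then $(\alpha,\alpha)=-2$, and for every divisor $L$ on $\G(r,n)_k$ we have
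$$h^0(L)=h^0\big(L+(L,\alpha)\alpha\big).$$
\end{Theorem}

\begin{Example}
For $r=0$ and $k\geq n+3$, take $b_1=1$, $b_2=0$, and all $b_i\in\{0,1\}$, with exactly $n+1$ of them zero. Then $\alpha=H-\sum_{i\in I}E_i$ with $|I|=n+1$, which is the root of the standard Cremona transformation.

For $\G(1,4)_5$, the dimension vector $(2;1,0,2,1,1)$ gives $\alpha=H-2E_1-E_2-E_4-E_5$. For $\G(1,7)_6$ we have $g=2$, and $(1;1,0,1)$ gives $\alpha=2H-E_1-3(E_2+\dots+E_6)$.
\end{Example}

We compare two quivers containing $\Sigma_q$. The first is $Q=\Sigma_k$. The second, $Q'$, has in place of the last $p=g^2$ leaves a single leaf $\infty$, joined to the center by $g$ arrows. If $g=1$ they coincide. We embed $K(Q')$ in $K(Q)\otimes\Q$ by the identity on $K(\Sigma_q)$ and
\begin{equation}\label{fold}
\varepsilon_\infty=\frac1g\sum_{a>q}\varepsilon_a .
\end{equation}
Because $p=g^2$, this embedding preserves the Euler form. It sends non-negative vectors to non-negative vectors. Note that $\one$ lies in $K(Q')$, with entry $g$ at $\infty$.

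Let $R$ be the restriction of $B$ to $\Sigma_q$, and let $v\in R_0$ span the image of the last leaf. All the maps of $B$ are injective, because $B$ is indecomposable and $m'>0$. We define the following representations.
\begin{itemize}
\item[-] For $q<a\leq k$, the representation $B_a$ of $Q$ is $R$ together with the line $\C v$ at the leaf $a$, and zero at the other leaves beyond $q$.
\item[-] The representation $B'$ of $Q'$ is $R^{\oplus g}$ together with $\C$ at the leaf $\infty$. The $i$-th arrow sends $1$ to $v_i$, the copy of $v$ in the $i$-th summand.
\end{itemize}
Under \eqref{fold} we have
\begin{equation}\label{classB}
[B']=\frac1g\sum_a[B_a].
\end{equation}

\begin{Lemma}\label{twins}
The representations $B_a$ and $B'$ are exceptional. Moreover $B_a\perp R$, $B'\perp R$, and $B_a\perp B_b$ for $a\neq b$.
\end{Lemma}

\begin{proof}
Since $B$ has an open orbit, so does $R$. Hence $\dim\End(R)=\langle R,R\rangle=\langle B,B\rangle-1+m'=m'$. An endomorphism of $R$ killing $v$ extends by zero to an endomorphism of $B$, so it is zero. This gives $\Hom(B_a,R)=\Hom(B',R)=0$. The Euler forms are $\langle B_a,R\rangle=m'-m'=0$ and $\langle B',R\rangle=gm'-gm'=0$, so $B_a\perp R$ and $B'\perp R$.

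The quotient $B_b/R$ is the simple representation $S_b$ at the leaf $b$, which is injective. Therefore $\Ext(B_a,B_b)=0$ and $\Hom(B_a,B_b)=\Hom(B_a,S_b)$, which is $\C$ if $a=b$ and zero otherwise. The same argument applies to $B'/R^{\oplus g}=S_\infty$.
\end{proof}

Let $\cC$ be the perpendicular category of the $B_a$, and $\cC'$ that of $B'$.

\begin{Lemma}\label{same}
The categories $\cC$ and $\cC'$ have the same quiver $\bar Q$. More precisely, the embedding \eqref{fold} identifies the classes of their simple objects.
\end{Lemma}

\begin{proof}
By (F1) there is a complete exceptional sequence $(R_\bullet,U_\bullet)$ for $\Sigma_q$, where $R_\bullet$ lists the summands of $R$. Each $U_j$ vanishes on the leaves outside $\Sigma_q$, so $U_j\perp S_a$ and $U_j\perp S_\infty$. Hence $U_j\perp B_a$ and $U_j\perp B'$. By Lemma \ref{twins},
$$(R_\bullet,B_{q+1},\dots,B_k,U_\bullet)\qquad\text{and}\qquad(R_\bullet,B',U_\bullet)$$
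are complete exceptional sequences for $Q$ and $Q'$.

Mutate each $R_i$ to the right, past the $B_a$ in the first sequence and past $B'$ in the second. Up to sign, the new classes are
$$[R_i]-\sum_a\langle R_i,B_a\rangle[B_a]\qquad\text{and}\qquad[R_i]-\langle R_i,B'\rangle[B'].$$
They are equal by \eqref{classB}, because $\langle R_i,B_a\rangle$ does not depend on $a$. So $\cC$ and $\cC'$ have complete exceptional sequences with the same classes up to sign.

By (F2), some mutations turn the sequence in $\cC$ into its simple objects $X_i$. The same mutations turn the sequence in $\cC'$ into objects $X'_i$ with $[X'_i]=\pm[X_i]$. Both vectors are non-negative, so $[X_i']=[X_i]$. Thus $\langle X'_i,X'_j\rangle\leq0$ for $i\neq j$. By (F2) this gives $\Hom(X'_i,X'_j)=0$, and so the $X'_i$ are the simple objects of $\cC'$. In both quivers the number of arrows from $i$ to $j\neq i$ is $-\langle X_i,X_j\rangle$.
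\end{proof}

\begin{Lemma}\label{check}
Proposition \ref{exchange} applies, with $\beta=\one$, both to $(Q,B_a)$ and to $(Q',B')$. We have
$$-\langle\one,B_a\rangle=l',\qquad-\langle\one,B'\rangle=l,$$
and the vector $\bar\beta$ is the same in both cases. If $y=(N';m',\dots,m')\in K(Q)$, then $[B_a^\sharp]=y$ and $[B'^\sharp]=gy$.
\end{Lemma}

\begin{proof}
The leaf dimensions of $B_a$ add up to $km'-N'$. This gives $-\langle\one,B_a\rangle=N'-m'=l'$. By \eqref{classB}, $-\langle\one,B'\rangle=l$ and $l[B']=l'\sum_a[B_a]$. In particular none of these representations is injective.

Now we check \eqref{good} for $B_a$. Let $Z=(e_1,\dots,e_k)$ have at most one zero entry. Then $\Ext(B_a,Z)=0$ by \eqref{complex}, since the maps of $B_a$ are injective. The space $\Hom(Z,B_a)$ is the intersection of the subspaces $(B_a)_i\subset R_0$ for which $e_i\neq0$. These subspaces are in general position because $B_a$ is rigid. Their codimensions add up to at least $N'-m'\geq m'$, so the intersection is zero.

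For $B'$ we may assume $g\geq2$. A representation $Z$ of $Q'$ of dimension $\one$ consists of scalars $e_1,\dots,e_q$ and a linear map $T=(T_1,\dots,T_g)\colon\C^g\to\C^g$. Outside codimension two, one of the following holds:
\begin{itemize}
\item[(i)] $T$ is invertible and at most one $e_i$ vanishes;
\item[(ii)] $T$ has rank $g-1$ and no $e_i$ vanishes.
\end{itemize}
By \eqref{complex}, $\Ext(B',Z)$ is the cokernel of the map
$$(B'_0)^*\longrightarrow\bigoplus_{e_i=0}(B'_i)^*\oplus\operatorname{coker}T,\qquad\varphi\longmapsto\big(\varphi|_{B'_i},\,(\varphi(v_1),\dots,\varphi(v_g))\big).$$
This map is surjective in case (i) because $B'_i\subset B'_0$, and in case (ii) because the $v_i$ are independent.

A morphism $Z\to B'$ is determined by a vector $x\in B'_0$ and a linear form $\mu$ on $\C^g$, which satisfy $T_i(w)x=\mu(w)v_i$ for all $i$ and $w$. Since $v_1$ and $v_2$ are independent, $\mu=0$. Then $x=0$, because $T\neq0$. This proves \eqref{good} for $B'$.

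Finally, for every $z\in K(Q)$ we have
$$\langle B_a,z\rangle-\langle z,B_a\rangle=m'\sum_{i\geq1}z_i-(km'-N')z_0=\langle y,z\rangle.$$
Taking $z=[B_a]$ shows that $y\in K(\bar Q)$. For $z\in K(\bar Q)$, Lemma \ref{sharp} gives $\langle B_a^\sharp,z\rangle=\langle B_a,z\rangle=\langle y,z\rangle$. By \eqref{classB}, also $\langle B'^\sharp,z\rangle=g\langle y,z\rangle$. The last claim follows, as the Euler form on $K(\bar Q)$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cremona}]
Consider the three stacks
$$\X=\X_Q\big(\one;(Y,l)\big),\qquad\bar\X=\X_{\bar Q}\big(\bar\beta;(Y_a,l')_{a>q},(Y,l)\big),\qquad\X'=\X_{Q'}\big(\one;(Y_a,l')_{a>q}\big).$$
In each of them the $Y_a$ have dimension $y$, the representation $Y$ has dimension $gy$, and they are very general representations of the quiver in question. We identify the three lattices as in Proposition \ref{exchange}. So a vector has coordinates $(z,c)$, $(\bar z,u,c)$ or $(z',u)$, related by
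\begin{equation}\label{coordinates}
z=\bar z-\sum_au_a[B_a],\qquad z'=\bar z-c[B'],\qquad u_a=-\langle z,B_a\rangle,\qquad c=-\langle z',B'\rangle.
\end{equation}

We claim that the function $\theta\mapsto h^0(\lambda(\theta))$ is the same on the three stacks. By Lemma \ref{dense} and Remark \ref{verygeneral}, on $\bar\X$ it may be computed with $Y_a=B_a^\sharp$ and $Y$ very general in $\cC$. Since $\cC$ is defined by open conditions, such a $Y$ is a very general representation of $Q$. By Proposition \ref{exchange} we get the function of $\X$. In the same way, on $\bar\X$ it may be computed with $Y=B'^\sharp$ and the $Y_a$ very general in $\cC'$. Then we get the function of $\X'$. This proves the claim.

Since $gy=(N;m,\dots,m)$, Proposition \ref{cox} shows that the value of this function at $\theta_L$ is $h^0(\G(r,n)_k,L)$.

Exchanging the leaves $1$ and $2$ is an automorphism of $Q'$ that fixes $\one$ and $y$. So it preserves the function of $\X'$. It acts on the lattice by $x\mapsto x-\xi(x)\rho$, where $\xi=z'_1-z'_2$, and $\rho$ is the vector with $z'=\varepsilon_1-\varepsilon_2$ and $u=0$. On linear forms it acts by $\theta\mapsto\theta-\theta(\rho)\xi$. Since $\xi(\rho)=2$, the theorem will follow from
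$$\xi=\theta_\alpha\qquad\text{and}\qquad\theta_L(\rho)=-(L,\alpha).$$

Put $\eta=b_1-b_2$. By \eqref{classB} and \eqref{coordinates}, $z'_i=z_i+b_i(\sum_au_a-gc)$ for $1\leq i\leq q$. The form
$$\sum_au_a-gc=-\sum_a\langle z,B_a\rangle-gc$$
vanishes at $(\one,l)$, and its coefficient on a leaf coordinate $z_i$ is $\sum_a(m'-\dim(B_a)_i)$. So it equals $\theta_A$. Hence $\xi=z_1-z_2+\eta\,\theta_A=\theta_\alpha$.

By \eqref{coordinates}, the vector $\rho$ has
$$c=-g\eta,\qquad z=\varepsilon_1-\varepsilon_2-\eta\sum_a[B_a].$$
In particular $z_0=mc$, and $cH-\sum_i(mc-z_i)E_i=-\alpha$. For $L=dH-\sum a_iE_i$, formula \eqref{thetaL} now gives
$$\theta_L(\rho)=(D-1)dc-\sum_ia_i(mc-z_i)=-(L,\alpha).\qedhere$$
\end{proof}

\section{Blow-ups that are not Mori dream spaces}\label{secmain}

In this section we construct the representation $B$ by the Euclidean algorithm. Then we prove Theorems \ref{notmds}, \ref{main} and \ref{alln}(a).

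\begin{Lemma}\label{euclid}
Let $a,b$ be coprime positive integers and $s=s(a,b)$. Then $\Sigma_{s+1}$ has an exceptional representation of dimension $(a;b_1,\dots,b_s,1)$, with all $b_i>0$ and $b_1+\dots+b_s+1=a+b$.
\end{Lemma}

\begin{proof}
We use induction on $a+b$. For $a=b=1$, take the dimension vector $(1;1,1)$ with nonzero maps. If $b>a$, take the representation for $(a,b-a)$ and add a leaf that maps isomorphically to the center. This changes neither the endomorphisms nor the self-extensions.

If $b<a$, take the representation just constructed for $(b,a)$. It is indecomposable and not simple, so its leaves span the center. Apply the reflection functor $\sigma$ and dualize. The result is an exceptional representation of $\Sigma_{s+1}$ with the same leaf dimensions, whose center has dimension $(a+b)-b=a$.
\end{proof}

Put $t_k=(k-1)m-N$ and $k_1=\lfloor N/m\rfloor+2$. Then $t_{k_1}$ is the integer $t$ of Theorem \ref{notmds}, and a direct computation gives
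\begin{equation}\label{identity}
N^2-k(D-1)=(m+t_k)^2-k(mt_k-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{notmds}]
By hypothesis and \eqref{identity} we have $t_k>0$, so $k\geq k_1$. Since $s(m,t_k)=s(m,t)+k-k_1$, condition \eqref{star} says that $q=k-g^2>s(m,t_k)$. Apply Lemma \ref{euclid} to the coprime pair $(m/g,t_k/g)$, whose sum is $km'-N'$, and add $q-s(m,t_k)$ leaves of dimension zero. After renumbering, we obtain a representation $B$ as in Theorem \ref{cremona} with $b_1>0=b_2$. In particular the coefficient of $H$ in $\alpha$ is not zero.

Let $\mathcal W$ be the group generated by the reflections $L\mapsto L+(L,\gamma)\gamma$, where $\gamma$ runs over
\begin{equation}\label{roots}
\alpha,\ E_1-E_2,\ \dots,\ E_{k-1}-E_k.
\end{equation}
It preserves the effective cone, by Theorem \ref{cremona} and because the points are very general. The canonical class is $K=-NH+(D-1)\sum_iE_i$. The multiplicities in $A$ add up to $pN'=gN$, so $(A,K)=0$. Hence the classes \eqref{roots} form a basis of $K^\perp\otimes\mathbb R$.

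Suppose that the effective cone is finitely generated. Then $\mathcal W$ permutes the primitive generators of its finitely many extremal rays, which span $\Pic\otimes\mathbb R$. So $\mathcal W$ is finite, and it preserves a positive definite scalar product $[\ ,\ ]$. For each $\gamma$ in \eqref{roots} we then have
$$-(L,\gamma)=2[L,\gamma]/[\gamma,\gamma].$$
So, in the basis \eqref{roots}, the Gram matrix of $-(\ ,\ )$ is obtained from that of $[\ ,\ ]$ by multiplying the columns by positive numbers. Its principal minors are positive, and therefore $(\ ,\ )$ is negative definite on $K^\perp$. As the form has signature $(1,k)$, this forces $(K,K)>0$. But
$$(K,K)=(D-1)\big(N^2-k(D-1)\big)\leq0,$$
a contradiction.
\end{proof}

Now we are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{implications}, (a) implies (b) and (b) implies (c). If (d) holds, then $kD=km\cdot l\leq(N+m)(N-m)<N^2$, so (a) holds by Theorem \ref{fano}.

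Assume that (d) fails, that is, $k\geq k_1$. Since $1\leq g\leq m$, we have
$$s(m,t)+g^2-1\leq m/g+g^2-1\leq m^2\leq\lfloor N/m\rfloor,$$
so \eqref{star} holds. By Theorem \ref{notmds} and \eqref{identity}, to see that (c) fails it is enough to check that $k_1(mt-1)\geq(m+t)^2$. The difference of the two sides is concave in $t$, so it suffices to consider $t=1$ and $t=m$. These give the conditions
$$k_1\geq\frac{(m+1)^2}{m-1}\qquad\text{and}\qquad k_1\geq\frac{4m^2}{m^2-1}.$$
For $m\geq3$ they follow from $k_1\geq m^2+2$. For $m=2$ they follow from $k_1\geq9$, which holds because $N\geq14$.
\end{proof}

\begin{Corollary}\label{lines}
For Grassmannians of lines, $f(1,4)=4$, and $f(1,n)=\lfloor(n+3)/2\rfloor$ for $n=7,9,11$ and for all $n\geq13$.
\end{Corollary}

\begin{proof}
For $m=2$, condition \eqref{star} holds for all $N\geq5$ except $N=6$. For $N=5$ we have $4D<25=5(D-1)$. For even $N\geq8$ we have $t=2$ and $k_1\geq6$, so $k_1(D-1)\geq N^2$ by \eqref{identity}. Now apply Theorems \ref{fano}, \ref{notmds} and \ref{main}.
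\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}{\rm(a)}]
Write $X(m,l,k)=\G(r,n)_k$. By duality it is symmetric in $m$ and $l$. If its effective cone is finitely generated, then so is every slice of that cone by a rational hyperplane. We use two such slices.

Suppose that $l>m$ and $m(l-m)\geq2$. A section of $\cO(d)$ is a form of degree $md$ on $\Hom(\C^m,V)$. It has multiplicity at least $md$ at $P_k$ if and only if it is pulled back from $\Hom(\C^m,V/P_k)$. The projection from $P_k$ is smooth at the other points, and it maps them to very general points. Hence the slice $a_k=md$ is the effective cone of $X(m,l-m,k-1)$.

Suppose that $l=m$. The subspaces transversal to $P_k$ form an affine space of $m\times m$ matrices. A section of $\cO(d)$ that restricts to a polynomial of degree $e$ on this space has multiplicity $md-e$ at $P_k$. All polynomials of degree at most $d$ occur as such restrictions. Hence the slice $a_k=(m-1)d$ is the effective cone of $\P^{m^2}$ blown up at $k-1$ very general points.

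Let $s=s(m,l)$. If $g\geq2$, these reductions lead to $\P^{g^2}$ blown up at $k-s$ points. If $g=1$, they lead to $\P^2$ blown up at $k-s+2$ points. By Theorem \ref{mct}, in both cases the cone is not finitely generated once $k\geq s+g^2+6$. Finally, $s+g^2\leq l/m+m/g+g^2\leq N/m+m^2$.
\end{proof}

\section{Blow-ups that are not log Fano}

In this section we prove Theorem \ref{alln}(b) by specializing the points to an elliptic curve. For $m=1$ the following lemma is due to Ein and Lazarsfeld \cite{EL92}.

\begin{Lemma}\label{elliptic}
If $g=1$, then $\G(r,n)$ contains an elliptic curve $C$ of degree $N$ whose normal bundle $\mathcal N$ is semistable of slope $N^2/(D-1)$.
\end{Lemma}

\begin{proof}
Let $C$ be an elliptic curve. By \cite{At57} there is a stable bundle $\mathcal E$ on $C$ of rank $m$ and degree $N$, and it is determined by its determinant. Since $g=1$ and $D\geq2$, we have $N>2m$. So $H^1(\mathcal E(-x-y))=0$ for all $x,y\in C$, and the $N$ sections of $\mathcal E$ embed $C$ in $\G(r,n)$ with degree $N$.

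Let $\mathcal K$ be the kernel of $H^0(\mathcal E)\otimes\cO_C\to\mathcal E$. Up to a shift, it is the image of $\mathcal E$ under the spherical twist along $\cO_C$, which is an autoequivalence of the derived category \cite{ST01}. So $\mathcal K$ is simple, hence stable. Therefore $\mathcal T=T_{\G(r,n)}|_C=\mathcal E\otimes\mathcal K^*$ is semistable, of rank $D$ and degree $N^2$.

Translations by $N$-torsion points preserve $\det\mathcal E$, hence they preserve $\mathcal E$. So the action of $C[N]$ on $C$ extends to $\G(r,n)$. The surjection $\mathcal T\to\mathcal N$ thus descends to a surjection $\bar{\mathcal T}\to\bar{\mathcal N}$ of bundles of degree one on $C/C[N]$, and $\bar{\mathcal T}$ is semistable. Every nonzero quotient bundle of $\bar{\mathcal N}$ is a quotient of $\bar{\mathcal T}$, so it has degree at least one and slope at least $1/(D-1)$. Hence $\bar{\mathcal N}$ is semistable, and so is its pullback $\mathcal N$.
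\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}{\rm(b)}]
Put $\mu=N^2/(D-1)$, so that $k\geq\mu$. Choose $k$ distinct points on the curve $C$ of Lemma \ref{elliptic}. Let $F$ be a nonzero section of $\cO(d)$ with multiplicity at least $a$ at each of them, and let $j$ be its order of vanishing along $C$.

The leading term of $F$ is a nonzero section of $\operatorname{Sym}^j\mathcal N^*\otimes\cO_C(d)$, which vanishes to order at least $\max\{a-j,0\}$ at each of the $k$ points. This bundle is semistable of slope $Nd-j\mu$. Therefore
$$Nd\geq j\mu+k\max\{a-j,0\}\geq a\mu,$$
that is, $Na\leq(D-1)d$.

By semicontinuity the same inequality holds for very general points. So the class $(N-\epsilon)H-(D-1)\sum_iE_i$ has no effective multiple for any rational $\epsilon>0$. Hence $-K=NH-(D-1)\sum_iE_i$ is not big.
\end{proof}

\begin{Remark}
The hypothesis $g=1$ cannot be removed. On $\G(1,3)_6$ we have $k(D-1)=18>16=N^2$. The six hyperplane sections through five of the points add up to $6H-5\sum E_i$, so $-K=\frac35(6H-5\sum E_i)+\frac25H$ is big.
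\end{Remark}

\section{Conjectures and future work}\label{secopen}

For every $(r,n)$, our results give
$$\lfloor N/m\rfloor+1\leq f(r,n)<N/m+m^2+6 .$$
For each $r\geq1$ they determine $f(r,n)$ for all but finitely many $n$. Two kinds of cases are not settled here.

The first consists of the triples with $k(D-1)<N^2\leq kD$. For $r=0$ these are the log Fano blow-ups that have moduli, such as $\P^n$ blown up at $n+3$ points. For $r\geq1$ we do not decide whether they are Mori dream spaces.

The second consists of the triples with $k(D-1)\geq N^2$ for which \eqref{star} fails and $k$ is below the bound of Theorem \ref{alln}(a). For them, the proof of Theorem \ref{notmds} still applies whenever there is a representation as in Theorem \ref{cremona} with $b_1\neq b_2$.

For Grassmannians of lines, only $n=3$, $n=5$, and the single value $k=(n+4)/2$ for each of $n=6,8,10,12$ remain open. In the coprime case we expect Theorem \ref{mct} to extend with no exceptions.

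\begin{Conjecture}
If $r+1$ and $n+1$ are coprime, then $\G(r,n)_k$ is a Mori dream space if and only if it is log Fano, if and only if $k(\dim\G(r,n)-1)<(n+1)^2$.
\end{Conjecture}

\end{document}
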